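\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Nb}{\overline{\mathbb{N}}}

\begin{document}

\begin{center}
\textbf{Dragon curves, critical unfolding angle}

\textbf{and renormalization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent ABSTRACT. Fold a strip of paper in two repeatedly, always in the same direction, and open each crease to the angle $\theta$. The resulting dragon curve never crosses itself for $\theta=90^\circ$, but Knuth noticed that it does for $\theta=95^\circ$. Tabachnikov asked for the critical angle and for the place of the crossing. We prove that the critical angle lies between $95.969^\circ$ and $95.972^\circ$, for the curves of finite order as well as for their limit, and we locate the crossing.

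We also prove that the self-avoiding angles above $90^\circ$ do not form an interval. Intervals of self-avoiding angles and intervals of crossing angles alternate infinitely often on each side of the angle $95.8995\ldots^\circ$ for which $2-2\cos\theta$ is the real root of $x^3-2x^2-1$.

\bigskip\bigskip

The theory of paperfolding curves, from the work of Davis and Knuth [6] to the coverings of the plane constructed by Oger [7], rests on one fact: with right angles and rounded corners, these curves are self-avoiding. One would expect that opening the creases further only moves the strands apart. This is already false for the dragon curve. Knuth observed in 1969 that it crosses itself for $\theta=95^\circ$ (see the addendum to [6]), and Albers [2] proved that the curve of order $10$ does so for $90^\circ<\theta<95.126^\circ$.

Tabachnikov [8] asked at which angle the curve starts to cross itself, and where this happens; the history of the problem is given in [4]. Akiyama, Kamiya and Wen [1] proved that the dragon curves of all orders, and their limit, are self-avoiding for $\theta>99.3438^\circ$. For finite orders, Albers, Guo and Guo [3] lowered this bound to $98.195^\circ$ and conjectured that it can be lowered to $96.241^\circ$.

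We prove the following results, for the curves of finite order and for the limit curve:

\noindent 1) They are self-avoiding for each $\theta\geq 95.972^\circ$ (Theorem 3.1). In particular, the conjectured bound holds.

\noindent 2) For $\cos\theta=-0.104$, that is $\theta=95.9695\ldots^\circ$, they cross themselves from the order $31$ on (Theorem 3.2). The critical angle is therefore $95.97^\circ$ to two decimal places. Up to similarity, the crossings near this angle occur between the parts which come from two specified segments of the curve of order $13$ (Corollary 3.3).

\noindent 3) Below the critical angle, they become self-avoiding again, for instance for $\theta=95.89^\circ$ (Theorem 4.1). They change from one behaviour to the other infinitely many times near $\theta^*=95.8995\ldots^\circ$ (Theorem 4.3). Thus no threshold separates the crossing angles from the self-avoiding ones.

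In Section 1, we reduce the problem to the intersection of one curve with one rotated copy of it. In Section 2, we show that this intersection is reproduced, five orders lower, with the same rotation angle and another centre. The centre is fixed by this renormalization exactly for $\theta=\theta^*$. Sections 3 and 4 follow its orbit.

Two ideas come from earlier work. The polygon of Section 1 is modelled on the convex hull of the limit curve, which was determined by Wen [9]; its vertex $z_0$ also has a central role in [1]. The scheme of Section 4, where stable crossings and separations accumulate at a renormalization point, is analogous to the one used by Calegari, Koch and Walker [5] for the holes of a connectedness locus. No result of these papers is needed in the proofs, and all the numerical statements concern explicit elementary functions of one variable.

\bigskip

\textbf{1. Dragon curves: invariant polygon, reduction to two subcurves.}

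\bigskip

We first parametrize the curves. Then we enclose all of them in a convex polygon, and we use it to show that only one pair of subcurves has to be examined.

\bigskip

\noindent\textbf{Definitions.} For $90^\circ<\theta<180^\circ$, we write
\[
\xi=\frac{180^\circ-\theta}{2},\quad x=4\cos^2\xi=2-2\cos\theta,\quad q=\frac1x,\quad \kappa=\frac1{1-q^2},\quad a=\frac{e^{i\xi}}{2\cos\xi}.
\]
The parameter $x$ increases with $\theta$ from $2$ to $4$. We have $a+\bar a=1$, $a\bar a=q$, $a^2=a-q$ and $e^{i\theta}=-\bar a/a$.

We consider $f_1(z)=az$ and $f_2(z)=1-\bar az$. We define $\gamma_n:[0,1]\to\mathbb{C}$ by $\gamma_0(t)=t$ and
\[
\gamma_{n+1}(t)=f_1(\gamma_n(2t))\ \text{ for } t\leq\tfrac12,\qquad
\gamma_{n+1}(t)=f_2(\gamma_n(2-2t))\ \text{ for } t\geq\tfrac12 .
\]
As $f_2f_1^{-1}$ is the rotation of centre $a$ and angle $\theta$, the path $\gamma_n$ is the \emph{dragon curve of order $n$}. Its vertices are also vertices of $\gamma_{n+1}$. The paths $\gamma_n$ converge uniformly to the \emph{limit curve} $\gamma_\infty$, which satisfies the same relations. We write $\Nb=\mathbb{N}\cup\{\infty\}$, with $\infty\pm k=\infty$, and $D_n=\gamma_n([0,1])$ for $n\in\Nb$.

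We say that $\theta$ is a \emph{self-avoiding angle} if $\gamma_n$ is injective for each $n\in\Nb$. We say that it is a \emph{crossing angle} if $\gamma_n$ is not injective for $n=\infty$ and for all large integers $n$. The \emph{critical angle} $\theta_c$ is the supremum of the angles which are not self-avoiding.

\bigskip

For each word $w=w_1\cdots w_r$ in $1,2$, we write $f_w=f_{w_1}\circ\cdots\circ f_{w_r}$. We shall use:
\[
\begin{array}{ll}
f_{11}(z)=a^2z, & f_{12}(z)=a-qz,\\
f_{21}(z)=1-qz, & f_{22}(z)=a+\bar a^2z,\\
f_{121}(z)=a-qaz, & f_{122}(z)=a^2+q^2a^{-1}z,\\
f_{222}(z)=1-q-q^3a^{-3}z,\quad & f_{2212}(z)=a+q^2a^{-1}-q^3a^{-2}z,\\
f_{2211}(z)=a+q^2z, & f_{22112}(z)=a+q^2-q^3a^{-1}z,\\
f_{22111}(z)=a+q^2az. &
\end{array}
\]

\noindent\textbf{Definitions.} For $k\in\mathbb{Z}$, we consider the real linear form $\ell_k(z)=\im(a^{-k}z)/\im a$ and the number $V_k=-\ell_k(1)$. We denote by $H$ the closed convex set defined by
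\[
\ell_k(z)\leq\kappa\ \text{ for } -1\leq k\leq4,\qquad \ell_k(z)\geq -V_k-q\kappa\ \text{ for } 0\leq k\leq3 .
\]

\noindent\textbf{Properties.} We have $\ell_k(a^jz)=\ell_{k-j}(z)$, $\ell_k(a^j)=-V_{k-j}$ and $\ell_{-1}(z)=\re z+\ell_0(z)/2$. The relation $a^2=a-q$ gives $\ell_{k+1}=x(\ell_k-\ell_{k-1})$ and $V_{k+1}=x(V_k-V_{k-1})$. Consequently,
\[
V_{-3}=q-1,\quad V_{-2}=V_{-1}=-1,\quad V_0=0,\quad V_1=x,\quad V_2=x^2,\quad V_3=x^2(x-1),
\]
\[
V_4=x^3(x-2),\qquad V_5=x^3(x^2-3x+1),\qquad V_6=x^4(x-1)(x-3).
\]
The same recurrence gives
\begin{align}
V_3\ell_k&=qV_4\ell_{k+1}-\ell_{k+4},\\
-\ell_{k+4}&=x^2\ell_k-x(x-2)\ell_{k+2},\\
-\ell_{k+5}&=V_4\ell_k+(V_3-V_4)\ell_{k+1},\\
-\ell_{k-4}&=(3q-1-q^2)\ell_k+q(1-2q)\ell_{k+1}.
\end{align}
We often use $\kappa=1+q^2\kappa$ and $\kappa(1-q)=1/(1+q)$.

\bigskip

\noindent\textbf{Lemma 1.1.} For $2.2\leq x\leq2.6$, the following inequalities hold on $H$:
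\[
\ell_k\geq-\kappa V_3\ \text{ for } k=4,5,6,\qquad \ell_k\leq-V_k+q\kappa V_3\ \text{ for } k=6,7,
\]
\[
\ell_{-1}\geq-\frac{3q-1}{1+q},\qquad \ell_{-2}\leq1+\frac{q(3q-1)}{1+q}.
\]

\noindent\textbf{Proof.} As $x^2-3x+1<0$, the coefficients on the right of (3) and (4) are positive. Their sums are $V_3$ and $(1-q)(3q-1)$. For the lower bounds, we apply (3) and (4) to $z\in H$ and we use $\ell_j(z)\leq\kappa$ for $-1\leq j\leq4$. For the upper bounds, we apply them to $z-1$ and we use $\ell_j(z-1)\geq-q\kappa$ for $0\leq j\leq3$.~~$\blacksquare$

\bigskip

\noindent\textbf{Proposition 1.2.} For $x\geq2.2$, we have $f_1(H)\cup f_2(H)\subset H$, and $D_n\subset H$ for each $n\in\Nb$.

\bigskip

\noindent\textbf{Proof.} The second statement follows from the first one since $0,1\in H$. For the first one, all the forms below are evaluated at a point $z\in H$.

We have $\ell_k(f_1(z))=\ell_{k-1}$ and $V_0\leq V_1\leq V_2\leq V_3$. So, in order to obtain $f_1(z)\in H$, we only need $\ell_{-1}\geq-q\kappa$ and $\ell_{-2}\leq\kappa$. These follow from (1):
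\[
V_3\ell_{-1}\geq-(q^2V_4+1)\kappa=-(x-1)^2\kappa\geq-q\kappa V_3,
\]
\[
V_3\ell_{-2}\leq(V_3-V_2)\kappa+V_2+q\kappa=\kappa V_3-\kappa+q\kappa\leq\kappa V_3 .
\]

We have $\ell_k(f_2(z))=-V_k-q\ell_{k+1}$, so that $f_2(z)$ satisfies the lower bounds which define $H$. For $-1\leq k\leq2$, we also have
\begin{equation}
\ell_k(f_2(z))\leq-V_k+qV_{k+1}+q^2\kappa=-V_{k-1}+q^2\kappa\leq\kappa .
\end{equation}
It remains to show $-q\ell_4\leq\kappa+V_3$ and $-q\ell_5\leq\kappa+V_4$. By (2), we have
\begin{equation}
-\ell_4\leq V_4+(x^2+x-2)\kappa .
\end{equation}
Hence $-q\ell_4\leq\kappa+V_3-x^2+(x-2q)\kappa$, which suffices since $x-2q\leq x^2-1$.

For $x\geq2.6$, (2) gives $-q\ell_5\leq\kappa+V_4-x^2(x-2)+(x-2q)\kappa$, which suffices since $\kappa<1.18<x(x-2)$. For $x\leq2.6$, Lemma 1.1 gives $-q\ell_5\leq\kappa x(x-1)$. This is at most $\kappa+V_4$ if $x^4-2x^3-2x^2+3x+1\geq0$. For $x=2.2+s$, that polynomial is equal to $0.0496+7.752s+13.84s^2+6.8s^3+s^4$.~~$\blacksquare$

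\bigskip

\noindent\textbf{Definitions.} We write $\rho=(\bar a/a)^2=q^2a^{-4}$ and $b_0=-qa^{-3}$. For $b\in\mathbb{C}$ and $n\in\Nb$, we consider
\[
T_b(z)=b+\rho z,\qquad I_n(b)=D_n\cap T_b(D_n).
\]

The map $T_b$ is a rotation, and we have $\ell_k(T_b(z))=\ell_k(b)+q^2\ell_{k+4}(z)$. As $f_{222}=f_{121}\circ T_{b_0}$, the set $f_{121}(I_m(b_0))$ is the intersection of the subcurves $\gamma_{m+3}([\frac38,\frac12])$ and $\gamma_{m+3}([\frac58,\frac34])$.

\bigskip

\noindent\textbf{Proposition 1.3.} Suppose $x\geq2.2$. For $n\in\mathbb{N}$, $\gamma_n$ is injective if and only if $I_m(b_0)=\emptyset$ for each $m\leq n-3$. The path $\gamma_\infty$ is injective if and only if $I_\infty(b_0)=\emptyset$. In both cases, each double point corresponds, through a similarity between subcurves, to a point of one of these sets.

\bigskip

\noindent\textbf{Proof.} The conditions are necessary, since $\gamma_{n+1}$ contains a copy of $\gamma_n$.

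For the converse, we observe that $\ell_2\leq-x+q^2\kappa$ on $f_2(H)$ by (5), while $\ell_2\geq-q\kappa$ on $f_{11}(H)$ and on $e^{i\theta}H=-qa^{-2}H$. Similarly, we have $\ell_1\leq1-x+q^2\kappa$ on $f_{21}(H)$ and $\ell_1\geq-q\kappa$ on $f_1(H)$. As $q\kappa+q^2\kappa=q/(1-q)<1<x-1$, it follows that
\begin{equation}
f_2(H)\cap f_{11}(H)=f_2(H)\cap e^{i\theta}H=f_{21}(H)\cap f_1(H)=\emptyset .
\end{equation}

Now suppose $\gamma_n(s)=\gamma_n(t)$ with $s<t$. By restricting $\gamma_n$ to the smallest dyadic interval which contains $s$ and $t$, and lowering $n$ accordingly, we can suppose $s<1/2<t$. We have $n\geq2$ since $\gamma_0$ and $\gamma_1$ are injective. By (7), we have $s>1/4$ and $t<3/4$. The expressions of $f_{12}$ and $f_{22}$ then give
\[
\gamma_m(u)=e^{i\theta}\gamma_m(v)\qquad\text{with } m=n-2,\quad u=2-4s>0,\quad v=4t-2>0 .
\]

As long as $m\geq1$ and $u,v\leq1/2$, we can replace $(m,u,v)$ with $(m-1,2u,2v)$. This process stops after finitely many steps. At the end, we have $m\neq0$ since $e^{i\theta}$ is not real, and $u<1/2$ by (7). Therefore $v>1/2$, and $f_1(D_{m-1})$ meets $e^{i\theta}f_2(D_{m-1})$. As $a^{-1}e^{i\theta}f_2=T_{b_0}$, we obtain a point of $I_{m-1}(b_0)$.~~$\blacksquare$

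\bigskip

\textbf{2. Separation, crossing and renormalization.}

\bigskip

From now on, $b$ is considered as a second parameter. We give a condition on $b$ which makes the sets $I_n(b)$ empty, then a condition which makes them nonempty. Finally we show how to pass from one value of $b$ to another one when neither condition applies.

\bigskip

\noindent\textbf{Lemma 2.1.} If $2.2\leq x\leq2.6$ and $\ell_0(b)>x+q\kappa$, then $I_n(b)=\emptyset$ for each $n\in\Nb$.

\bigskip

\noindent\textbf{Proof.} By Lemma 1.1, we have
\begin{equation}
\ell_0\geq\ell_0(b)-\kappa(x-1)\quad\text{on } T_b(H).
\end{equation}
As $x+q\kappa=\kappa x$, it follows that $\ell_0>\kappa$ on $T_b(H)$, whereas $\ell_0\leq\kappa$ on $H$.~~$\blacksquare$

\bigskip

We denote by $z_0=\kappa a$ the fixed point of $f_{2211}$, and we write
\[
h(b)=z_0+\rho(1-z_0)+x^8\,(b+\rho z_0-z_0+q^3).
\]

\noindent\textbf{Lemma 2.2.} Suppose $2.2\leq x\leq2.21$, $0.34\leq\re h(b)\leq0.37$ and $0.13\leq\im h(b)\leq0.16$. Then $I_n(b)\neq\emptyset$ for $18\leq n\leq\infty$.

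\bigskip

\noindent\textbf{Proof.} We consider the words $A=22111221(2211)^2$ and $B=(2211)^32212$, both of length $16$. We have $f_{22111221}(z)=z_0-q^3+q^4(z-z_0)$ and $f_{2212}(1)=f_{2211}(1)$. It follows that
\[
f_A(z)=z_0-q^3+q^8(z-z_0),\qquad f_B(z)=z_0+q^8(1-z_0)-q^7\bar a^2(z-1).
\]
Therefore $f_A^{-1}T_bf_B(z)=h+\nu(1-z)$, where $h=h(b)$ and $\nu=e^{-6i\xi}$. It suffices to prove that, for $2\leq m\leq\infty$, the paths $\alpha=\gamma_m$ and $\beta=h+\nu(1-\gamma_m)$ meet.

The hypothesis on $x$ gives $0.1\leq\cos2\xi\leq0.105$ and
\[
-0.311\leq\re\nu\leq-0.296,\quad \im\nu\geq0.95,\quad 0.449\leq\im a\leq0.453,
\]
as well as $\kappa<1.261$ and $q\kappa<0.573$.

First we show that the endpoints $h+\nu$ and $h$ of $\beta$ are outside $f_{11}(H)\cup f_{12}(H)\cup f_2(H)$. We have $h+\nu\notin H$ since $\im(h+\nu)>1$. We have $\ell_0(h)<0.36$, while $\ell_0\geq1-q\kappa>0.42$ on $f_{12}(H)$. Moreover,
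\[
\ell_2(h)=-x^2\re h+\tfrac12x(x-2)\ell_0(h)
\]
is between $-1.81$ and $-1.5$, while $\ell_2>-0.6$ on $f_{11}(H)$ and $\ell_2<-1.9$ on $f_2(H)$.

Next we show that the endpoints $0$ and $1$ of $\alpha$ are outside $h+\nu(1-H)$. This means that $1+\bar\nu h$ and $1+\bar\nu(h-1)$ are not in $H$. The first point has an imaginary part $<-0.36$, while $\im z>-0.26$ on $H$. The second one has a real part $>1.3$ and a positive imaginary part, so that $\ell_{-1}>\kappa$ at this point.

Suppose that $\alpha$ and $\beta$ do not meet. Then $F(s,t)=\alpha(s)-\beta(t)$ has the winding number $0$ around the origin along the boundary of $[0,1]^2$. We deform $\alpha$ linearly into the broken line which passes through $0,a^2,a,1$ at the times $0,\frac14,\frac12,1$, and $\beta$ into the segment $[h+\nu,h]$. By convexity and by the two preceding paragraphs, $F$ does not vanish on the boundary during the deformation.

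The broken line lies in the half-plane $\im z\leq\im a$. The segment starts above this half-plane and ends in its interior, and its part in the half-plane satisfies $0.23\leq\re z\leq0.37$. As $\re a^2<0.05$ and $\re a=1/2$, it meets the broken line exactly once, transversally, at an interior point of $[a^2,a]$. So the winding number is $\pm1$, a contradiction.~~$\blacksquare$

\bigskip

\noindent\textbf{Definitions.} We write $g=f_{22111}$ and $b'=(b+\rho a-a)/(q^2a)$, so that $g^{-1}T_bg=T_{b'}$. We say that $b$ is \emph{admissible} if
\[
\ell_0(b)\geq x+0.43,\qquad \ell_{-1}(b)\geq x-0.07,\qquad \ell_2(b)\geq q^2V_5-2.2 .
\]

As $g(D_n)\subset D_{n+5}$, we always have $g(I_n(b'))\subset I_{n+5}(b)$. The proofs of self-avoidance depend on the converse:

\bigskip

\noindent\textbf{Theorem 2.3.} Suppose that $2.2\leq x\leq2.25$ and that $b$ is admissible. Then we have $I_n(b)=\emptyset$ for $n\leq4$, and $I_{n+5}(b)=g(I_n(b'))$ for each $n\in\Nb$.

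\bigskip

In the proof, we write $T=T_b$ and $H_w=f_w(H)$. We have $4/9\leq q\leq5/11$ and $\kappa<1.261$. By substituting the expressions of the maps $f_w$, and using the definition of $H$ and Lemma 1.1, we obtain the following upper bounds:

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
$w$ & $-\ell_4$ on $H_w$ & $\ell_0$ on $H_w$\\ \hline
$1$ & $V_3+q\kappa$ & \\
$11$, $121$ & & $1+q(3q-1)/(1+q)$\\
$21$ & $V_4+q\kappa$ & $q^2\kappa$\\
$222$ & $2x^2(x-2)+x+q/(1+q)$ & $1-q+q^4\kappa$\\
$2212$ & $V_3+x(x-2)+q/(1+q)$ & $1+q^4\kappa$
\end{tabular}
\end{center}

\noindent For instance, $-\ell_4(f_{2212}(z))=V_3+q^2V_5+q^3\ell_6(z)\leq V_3+q^2V_5-q^3V_6+q^4\kappa V_3$, with $q^2V_5-q^3V_6=x(x-2)$ and $q^4\kappa V_3=q/(1+q)$.

\bigskip

\noindent\textbf{Lemma 2.3.1.} We have $\ell_0>\kappa$ on $T(H_w)$ for $w=1,\,21,\,222,\,2212$.

\bigskip

\noindent\textbf{Proof of the Lemma.} Among the four bounds for $-\ell_4$, the last one is the largest. Its product with $q^2$ is $x-2q+q^3/(1+q)$. Hence, on the four sets, we have
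\[
\ell_0-\kappa\geq0.43+2q-\frac{q^3}{1+q}-\kappa=0.43-\kappa\,(1-2q+3q^3-q^4).
\]
The last factor is decreasing on $[4/9,5/11]$ and less than $0.336$ for $q=4/9$. It remains to note that $1.261\times0.336<0.43$.~~$\blacksquare$

\bigskip

\noindent\textbf{Lemma 2.3.2.} We have $H_w\cap T(H)=\emptyset$ for $w=11,\,121,\,122,\,21,\,222,\,2212$.

\bigskip

\noindent\textbf{Proof of the Lemma.} By (8), we have $\ell_0\geq0.43+1/(1+q)\geq1.1175$ on $T(H)$. The bounds for $\ell_0$ in the table are at most $1+5/44<1.114$. This settles all the cases except $w=122$.

We have $\ell_{-1}\leq1-q+q^2\kappa$ on $H_{122}$, and $\ell_{-1}\geq x-0.07-q^2(V_3+q\kappa)=0.93-q^3\kappa$ on $T(H)$. The second bound exceeds the first one by
\[
\frac{q(1-2q)}{1-q}-0.07\geq\frac{0.8}{11}-0.07>0 .\quad\blacksquare
\]

\noindent\textbf{Lemma 2.3.3.} We have $H_{22112}\cap T(H_{2211})=H_{2211}\cap T(H_{22112})=\emptyset$.

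\bigskip

\noindent\textbf{Proof of the Lemma.} For $z\in H$, we have
\begin{align*}
\ell_2(f_{22112}(z))&=-x-1-q^3\ell_3(z)\leq-x-q+q^4\kappa,\\
\ell_2(Tf_{2211}(z))&=\ell_2(b)-q^2V_5+q^4\ell_6(z)\geq-2.2-q/(1+q).
\end{align*}
The first intersection is empty since $x\geq2.2$ and $q-q/(1+q)=q^2\kappa(1-q)>q^4\kappa$. Using $qV_7=V_6-V_5$ and $q^4V_5=x-3+q$, we also obtain
\begin{align*}
\ell_2(f_{2211}(z))&\leq-x+q^2\kappa,\\
\ell_2(Tf_{22112}(z))&=\ell_2(b)-q^2V_5-q^4V_6-q^5\ell_7(z)\geq0.8-x-q-q^3/(1+q).
\end{align*}
The second intersection is empty since $q+q^2\kappa+q^3/(1+q)$ increases with $q$ and is less than $0.78$ for $q=5/11$.~~$\blacksquare$

\bigskip

\noindent\textbf{Proof of the Theorem.} Each vertex of $\gamma_4$ belongs to $H_1\cup H_{21}\cup H_{222}\cup H_{2212}$, because the endpoints of the only remaining segment $f_{2211}([0,1])$ are $f_1(1)$ and $f_{2212}(1)$. For $n\leq4$, $D_n$ lies in the convex hull of these vertices. By Lemma 2.3.1, we have $\ell_0>\kappa$ on $T(D_n)$, and $I_n(b)$ is empty.

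Now consider $z_1,z_2\in D_{n+5}$ with $z_1=T(z_2)$. Lemmas 2.3.1 and 2.3.2 imply that $z_2$ and $z_1$ belong to $f_{2211}(D_{n+1})=g(D_n)\cup f_{22112}(D_n)$. By Lemma 2.3.3, both of them belong to $g(D_n)$. It follows that $z_1\in g(I_n(b'))$.~~$\blacksquare$

\bigskip

\noindent\textbf{Definitions.} Starting from $b_0=-qa^{-3}$, we write $b_{r+1}=b_r'$ for $r\in\mathbb{N}$. We write $\tau=x^3-2x^2-1$. We denote by $x^*=2.205569\ldots$ the unique real root of $\tau$, and by $\theta^*=95.8995\ldots^\circ$ the corresponding angle.

\bigskip

\noindent\textbf{Corollary 2.4.} Suppose $2.2\leq x\leq2.25$ and consider $r\in\mathbb{N}$.

\noindent 1) If $b_0,\ldots,b_{r-1}$ are admissible and $\ell_0(b_r)>x+q\kappa$, then $\theta$ is a self-avoiding angle.

\noindent 2) If $x$ and $b_r$ satisfy the hypotheses of Lemma 2.2, then $\gamma_n$ is not injective for $5r+21\leq n\leq\infty$.

\bigskip

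\noindent\textbf{Proof.} For 1), we apply Lemma 2.1 to $b_r$, then Theorem 2.3 to $b_{r-1},\ldots,b_0$, then Proposition 1.3. For 2), we use $g^r(I_m(b_r))\subset I_{m+5r}(b_0)$ and Proposition 1.3.~~$\blacksquare$

\bigskip

The orbit $(b_r)$ can be computed explicitly. We have $b_0=-\bar a/a^2$ and $\rho a-a=(\bar a-a)/a$, whence
\[
b_0+\rho a-a=-\frac{\bar a^2+a^2}{a^2}=-\frac{1-2q}{a^2}\qquad\text{and}\qquad b_1=x^2(x-2)\,b_0=(1+\tau)b_0 .
\]
Thus the renormalization fixes $b_0$ exactly for $x=x^*$. As $b\mapsto b'$ is affine, we obtain $b_{r+1}-b_r=\tau b_0(q^2a)^{-r}$ and
\begin{equation}
\ell_k(b_r)=qV_{k+3}+\tau\sum_{j=0}^{r-1}x^{2j-1}V_{k+j+3}.
\end{equation}
In particular, the numbers $y_r=\ell_0(b_r)-x$ are given by
\[
y_0=x(x-2),\qquad y_1=y_0+\tau x(x-1),
\]
\[
y_2=y_1+\tau x^4(x-2),\qquad y_3=y_2+\tau x^6(x^2-3x+1).
\]

We also have $\ell_{-1}(b_0)=x$ and $\ell_2(b_0)-q^2V_5=x^2(x-2)^2-x$. The last expression is increasing for $x\geq2.2$, and therefore at least $-2.0064$. Consequently, $b_0+e$ is admissible whenever
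\begin{equation}
\ell_0(e)\geq0.43-x(x-2),\qquad \ell_{-1}(e)\geq-0.07,\qquad \ell_2(e)\geq-0.19 .
\end{equation}
In particular, $b_0$ is admissible for $2.2\leq x\leq2.25$.

\bigskip

\noindent\textbf{Remark.} The vertex $T_{b_1}(a)$ reaches the line which carries the segment $[a^2,a]$ of $D_2$ for $x^2(x-1)(x-2)=1$, that is for $\theta=95.126\ldots^\circ$. We recognize the value found in [2] for the order $10=2+5+3$.

\bigskip

\textbf{3. The critical angle.}

\bigskip

Two steps of the renormalization suffice to enclose $\theta_c$ in an interval of length $0.003^\circ$ and to locate the corresponding crossing.

\bigskip

\noindent\textbf{Theorem 3.1.} Each angle $\theta$ with $95.972^\circ\leq\theta<180^\circ$ is self-avoiding.

\bigskip

\noindent\textbf{Proof.} We have $x\geq2.20808$, since this value corresponds to $95.9718\ldots^\circ$.

First suppose $x\geq2.6$. By (6) and $\ell_0(b_0)=x(x-1)$, we have $\ell_0\geq x-(1+q-2q^2)\kappa$ on $T_{b_0}(H)$. This is larger than $\kappa$, because $(2+q-2q^2)\kappa\leq2.125\times1.18<2.6$. So $H$ and $T_{b_0}(H)$ are disjoint, and Proposition 1.3 applies.

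For $x\geq x^*$, the functions $\tau,y_0,y_1,y_2$ are increasing, and $q\kappa=x/(x^2-1)$ is decreasing. Direct evaluation gives:

\begin{center}
\begin{tabular}{lll}
for $x=2.25$: & $y_0=0.5625$, & $q\kappa<0.5539$;\\
for $x=2.212$: & $y_1>0.5689$, & $q\kappa<0.5683$;\\
for $x=2.20808$: & $y_2>0.5699$, & $q\kappa<0.5698$.
\end{tabular}
\end{center}

For $2.25\leq x\leq2.6$, we have $y_0>q\kappa$, and we conclude with Lemma 2.1 and Proposition 1.3. For $2.212\leq x\leq2.25$, we have $y_1>q\kappa$, and we apply 1) of Corollary 2.4 with $r=1$.

For $x^*\leq x\leq2.212$, we have $0\leq\tau<0.038$. By (9), $e=b_1-b_0$ satisfies $\ell_0(e)\geq0$, $\ell_{-1}(e)\geq0$ and
\[
\ell_2(e)=\tau x^2(x^2-3x+1)\geq-0.038\times4.9\times0.76>-0.15 .
\]
So $b_1$ is admissible by (10). If moreover $x\geq2.20808$, then $y_2>q\kappa$, and we apply 1) of Corollary 2.4 with $r=2$.~~$\blacksquare$

\bigskip

\noindent\textbf{Theorem 3.2.} For $\cos\theta=-0.104$, that is $\theta=95.9695\ldots^\circ$, and for all the angles sufficiently close to this one, $\gamma_n$ is not injective for $31\leq n\leq\infty$. Consequently, we have $95.969^\circ<\theta_c<95.972^\circ$, and these bounds remain true if we only consider the curves of finite order, or only the limit curve.

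\bigskip

\noindent\textbf{Proof.} The definition of $h$ gives
\begin{align*}
\ell_0(h(b))&=\kappa x-x(x-2)+x^8\,(\ell_0(b)-\kappa x),\\
\ell_{-1}(h(b))&=2\kappa-x+1+x^8\,(\ell_{-1}(b)-2\kappa+q^3).
\end{align*}
Here we have $x=2.208$ and $\tau=0.014054912$. With errors less than $10^{-8}$, we obtain $\kappa=1.25804694$, $q^3=0.09289724$ and, from (9),
\begin{align*}
\ell_0(b_2)&=x(x-1)+\tau\,(x(x-1)+x^4(x-2))=2.77423663,\\
\ell_{-1}(b_2)&=x+\tau\,(x+x^3(x-1))=2.42179793 .
\end{align*}
As $x^8=564.927\ldots$, it follows that $\ell_0(h(b_2))=0.3237$ and $\ell_{-1}(h(b_2))=0.5179$, with errors less than $10^{-4}$. As $\im a=0.45044\ldots$, the point $h(b_2)$ is within $10^{-3}$ of $0.356+0.146i$. It is therefore interior to the rectangle of Lemma 2.2, and it remains so for the neighbouring angles. We conclude with 2) of Corollary 2.4 and Theorem 3.1.~~$\blacksquare$

\bigskip

\noindent\textbf{Corollary 3.3.} For $\theta^*\leq\theta\leq96^\circ$, each double point of a curve $\gamma_n$ corresponds, through a similarity between subcurves, to a common point of
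\[
\gamma_k\bigl(2^{-13}[3567,3568]\bigr)\quad\text{and}\quad\gamma_k\bigl(2^{-13}[5615,5616]\bigr)
\]
for some $k$ with $13\leq k\leq n$.

\bigskip

\noindent\textbf{Proof.} We saw in the proof of Theorem 3.1 that $b_0$ and $b_1$ are admissible. So $I_m(b_0)$ is empty for $m<10$, and equal to $g^2(I_{m-10}(b_2))$ otherwise. Moreover, we have
\begin{equation}
\begin{gathered}
g\gamma_m(t)=\gamma_{m+5}\bigl(\tfrac12+\tfrac t{32}\bigr),\qquad f_{121}\gamma_m(t)=\gamma_{m+3}\bigl(\tfrac12-\tfrac t8\bigr),\\
f_{222}\gamma_m(t)=\gamma_{m+3}\bigl(\tfrac34-\tfrac t8\bigr).
\end{gathered}
\end{equation}
Hence $f_{121}g^2(D_{k-13})$ and $f_{222}g^2(D_{k-13})$ are the two subcurves of the statement, and Proposition 1.3 applies.~~$\blacksquare$

\bigskip

\textbf{4. Self-avoiding angles below the critical angle.}

\bigskip

First we give an explicit interval of self-avoiding angles below $\theta_c$. Then we examine $\theta^*$, and we show that such intervals accumulate there.

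\bigskip

\noindent\textbf{Theorem 4.1.} Each angle $\theta$ with $95.887^\circ\leq\theta\leq95.891^\circ$ is self-avoiding.

\bigskip

\noindent\textbf{Proof.} We have $2.2051\leq x\leq2.2053$. It follows that
\[
-0.00271\leq\tau\leq-0.00155,\qquad y_0\geq0.452,\qquad x+x^3(x-1)<16,
\]
\[
x(x-1)+x^4(x-2)<7.52,\qquad x^6(x^2-3x+1)<-86.5 .
\]
Consider $e=b_1-b_0$ or $e=b_2-b_0$. By (9), we have $\ell_0(e)\geq-0.00271\times7.52>-0.021$ and $\ell_{-1}(e)\geq-0.00271\times16>-0.05$. We also have $\ell_2(e)>0$, since $\tau$, $V_5$ and $V_6$ are negative. By (10), $b_0$, $b_1$ and $b_2$ are admissible. Finally,
\[
y_3\geq0.452+0.00155\times(86.5-7.52)>0.574>q\kappa ,
\]
and 1) of Corollary 2.4 applies with $r=3$.~~$\blacksquare$

\bigskip

\noindent\textbf{Theorem 4.2.} For $\theta=\theta^*$, $\gamma_n$ is injective for each $n\in\mathbb{N}$, but $\gamma_\infty(27/62)=\gamma_\infty(85/124)$.

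\bigskip

\noindent\textbf{Proof.} We have $b_0'=b_0$, and $b_0$ is admissible. By Theorem 2.3 and by induction, $I_n(b_0)$ is empty for each $n\in\mathbb{N}$. So the curves of finite order are injective.

The rotation $T_{b_0}$ commutes with $g$, and therefore fixes the unique fixed point $c$ of $g$. It follows that $f_{121}(c)=f_{222}(c)$. By (11), we have $c=\gamma_\infty(16/31)$, $f_{121}(c)=\gamma_\infty(27/62)$ and $f_{222}(c)=\gamma_\infty(85/124)$.~~$\blacksquare$

\bigskip

\noindent\textbf{Theorem 4.3.} For each $\varepsilon>0$, each of the intervals $]\theta^*-\varepsilon,\theta^*[$ and $]\theta^*,\theta^*+\varepsilon[$ contains a nonempty open interval of self-avoiding angles and a nonempty open interval of crossing angles.

\bigskip

In the proof, we denote by $b^*=b^*(x)$ the fixed point of the map $b\mapsto b'$. The equality $b_1-b_0=\tau b_0$ gives
\begin{equation}
b_r-b^*=\tau\,\omega\,(q^2a)^{-r}\qquad\text{with}\qquad\omega=\frac{q^2a\,b_0}{1-q^2a}\neq0 .
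\end{equation}
In particular, $b^*(x^*)=b_0(x^*)$.

\bigskip

\noindent\textbf{Lemma 4.3.1.} Consider $d\in\mathbb{C}-\{0\}$ and one of the two sides of $x^*$. Then there exist integers $r_j\to\infty$ and real numbers $x_j\to x^*$ on that side such that $b_{r_j}(x_j)-b^*(x_j)\to d$.

\bigskip

\noindent\textbf{Proof of the Lemma.} On $[2.2,2.21]$, we have $|q^2a|<0.14$. The modulus of (12) vanishes at $x^*$ and, for $r$ large, exceeds $|d|$ at both endpoints. So it is equal to $|d|$ at some point $u_r$ on the chosen side. As $x^*$ is a simple root of $\tau$, we have $u_r-x^*=O(0.14^r)$, and therefore $r\xi(u_r)-r\xi(x^*)\to0$. It follows that the argument of (12) at $u_r$ is $\varphi-r\xi(x^*)+o(1)$, where $\varphi$ only depends on the side.

The polynomial $x^3-2x^2-1$ is irreducible over $\mathbb{Q}$ and has the discriminant $-59$. Hence $x^*=2+2\cos2\xi(x^*)$ has nonreal conjugates, and $e^{i\xi(x^*)}$ is not a root of unity. Consequently, the arguments converge to $\arg d$ along a subsequence.~~$\blacksquare$

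\bigskip

\noindent\textbf{Proof of the Theorem.} We fix a side of $x^*$. For $x=x^*$, we have
\[
y_0=0.4533\ldots,\quad q\kappa=0.5707\ldots,\quad \im a=0.4509\ldots,\quad |q^2a|=0.1384\ldots .
\]
As $|\ell_k(e)|\leq|e|\,x^{k/2}/\im a$, the inequalities (10) hold strictly for $|e|\leq0.01$. By continuity, for $x$ close to $x^*$, each $b$ with $|b-b^*|\leq0.009$ is admissible.

We apply Lemma 4.3.1 with $d=0.06i$. For $j$ large and $x=x_j$, we have $|b_r-b^*|\leq|q^2a|\,|b_{r_j}-b^*|<0.009$ for each $r<r_j$, so that $b_0,\ldots,b_{r_j-1}$ are admissible. Moreover, $y_{r_j}(x_j)$ tends to $y_0(x^*)+0.06/\im a>0.58$, so that $y_{r_j}>q\kappa$ for $j$ large. For each such $j$, these finitely many strict inequalities persist on an open interval around $x_j$. By 1) of Corollary 2.4, the corresponding angles are self-avoiding.

For $x=x^*$, the map $h$ is an affine bijection. So there exists $d$ such that $h(b^*+d)=0.355+0.145i$. We have $d\neq0$ by Lemma 2.2, since $I_{18}(b^*)$ is empty according to the proof of Theorem 4.2. We apply Lemma 4.3.1 with this $d$. For $j$ large, $h(b_{r_j})$ is interior to the rectangle of Lemma 2.2 for $x=x_j$, and therefore on an open interval around $x_j$. By 2) of Corollary 2.4, the corresponding angles are crossing angles.~~$\blacksquare$

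\bigskip

\noindent\textbf{Corollary 4.4.} The set of angles for which all the dragon curves of finite order are injective has infinitely many connected components with nonempty interior. The same is true for the set of angles for which the limit curve is injective.

\bigskip

\noindent\textbf{Proof.} By Theorem 4.3, there exists a sequence of open intervals which decreases to $\theta^*$ and which consist alternately of self-avoiding angles and of crossing angles.~~$\blacksquare$

\bigskip

\noindent\textbf{Remark.} Consider a complete folding sequence, in the sense of [7], which is locally isomorphic to the one obtained there from the positive folding sequence. Its finite subwords are those of the dragon sequence. Hence the associated curve without endpoint, drawn with the angle $\theta$, is injective if and only if all the $\gamma_n$ with $n\in\mathbb{N}$ are. The results above on finite orders therefore apply to these complete curves.

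\bigskip

We have not obtained a closed form for $\theta_c$, nor a description of all the self-avoiding angles between $95.126^\circ$ and $\theta_c$. The critical angles of the other folding sequences also remain to be determined.

\bigskip

\begin{center}
\textbf{References}
\end{center}

\noindent [1] S. Akiyama, Y. Kamiya and F. Wen, Non-self-intersective dragon curves, arXiv:2401.07002 (2024).

\noindent [2] R. Albers, Papierfalten, Ph.D. thesis, Universit\"at Bremen, 2006.

\noindent [3] R. Albers, Z. Guo and H. Guo, Avoiding intersections of dragon curves, arXiv:2601.00727 (2026).

\noindent [4] J.-P. Allouche, M. Mend\`es France and G. Skordev, Non-intersectivity of paperfolding dragon curves and of curves generated by automatic sequences, Integers 18A (2018), no. 2.

\noindent [5] D. Calegari, S. Koch and A. Walker, Roots, Schottky semigroups, and a proof of Bandt's conjecture, Ergodic Theory Dynam. Systems 37 (2017), 2487-2555.

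\noindent [6] C. Davis and D.E. Knuth, Number representations and dragon curves I and II, J. Recreational Math. 3 (1970), 66-81 and 133-149; reprinted with an addendum in D.E. Knuth, Selected Papers on Fun and Games, CSLI, 2011, 571-614.

\noindent [7] F. Oger, Paperfolding sequences, paperfolding curves and local isomorphism, Hiroshima Math. J. 42 (2012), 37-75.

\noindent [8] S. Tabachnikov, Dragon curves revisited, Math. Intelligencer 36 (2014), 13-17.

\noindent [9] F. Wen, Convex hulls of dragon curves, arXiv:2208.12434 (2022).

\end{document}
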